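\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem*{rmk*}{Remark}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\FCH}{\operatorname{FCH}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[]{Tempered factor representations of finitely generated groups with rapid decay generate simple C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Whether rapid decay (RD) closes the gap between triviality of the amenable radical and C$^*$-simplicity was asked in \cite[Question 1]{agkp}. Barnett, Gondek and Kalantar \cite{bgk} showed that it does for finitely generated groups. Amrutam, Chen and Wasilewski \cite{acw} then proved that the reduced C$^*$-algebra of a nontrivial such group is selfless in the sense of \cite{rob1}. This note removes the assumption on the radical from both results. We prove (Theorem~\ref{main}) that \emph{if $\Gamma$ is finitely generated and has \textup{RD}, then every quotient of $C^*_r(\Gamma)$ with trivial center is simple, has a unique trace, and is either a matrix algebra or selfless}. This applies to the C$^*$-algebra generated by any tempered factor representation. In particular, \emph{$\Gamma$ is C$^*$-simple if and only if it is ICC}.

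There are two main observations. First, under sub-rapid decay (SRD) the averages of \cite{bgk} can be chosen to almost fix any finite part of the radical. This leads to a description of all ideals of $C^*_r(\Gamma)$ (Theorem~\ref{ideals}). Second, under RD the radical equals the FC-hypercenter. We also show that for finitely generated groups with SRD, this equality holds exactly when all primitive ideals are maximal (Theorem~\ref{t1}).

For finitely generated amenable groups, RD means virtual nilpotence. In that case simplicity of the primitive quotients is due to Moore--Rosenberg and Poguntke \cite{mr,pog}, and uniqueness of their traces to Howe and Kaniuth \cite{howe,kan}; see \cite{bo} for related results on twisted algebras of FC-hypercentral groups. The closest precedent for Theorem~\ref{ideals} that we know is the description by Bryder and Kennedy \cite{bk} of the \emph{maximal} ideals of twisted crossed products by C$^*$-simple groups.

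\medskip

For a group with a finite symmetric generating set, write $B_n$ for the word ball of radius $n$. Let $\rho(n)$ be the least constant with $\|\lambda(f)\|\le\rho(n)\|f\|_2$ for all $f$ supported in $B_n$. Then RD means that $\rho$ is polynomially bounded, and SRD means that $\rho(n)^{1/n}\to1$. If $H$ is an amenable subgroup, then $\|\lambda(1_{H\cap B_n})\|=|H\cap B_n|$, so
\begin{equation}\label{amen}
|H\cap B_n|\le\rho(n)^2 .
\end{equation}

We allow a twist by a $2$-cocycle $\sigma\colon\Gamma\times\Gamma\to\T$. Let $A=C^*_r(\Gamma,\sigma)$, with canonical unitaries $u_g$ and canonical trace $\tau_0$. The constant $\rho$ also works in $A$, because $\|\sum f(g)u_g\|\le\|\lambda(|f|)\|$. Put $R=\Rad(\Gamma)$ and $A_R=C^*(u_g:g\in R)$, and let $E\colon A\to A_R$ be the canonical conditional expectation. The group $\Gamma$ acts on $A$ and its quotients by conjugation, and $E$ is equivariant. For a finitely supported probability measure $\nu$ on $\Gamma$, put $\nu*x=\sum_t\nu(t)u_txu_t^*$; we call this an \emph{average} of $x$. Ideals are closed and two-sided, traces are tracial states, and a dot denotes the image in the quotient under consideration.

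We start from the lemma of \cite{bgk}. We include a proof, in which the passage to several elements is a quantitative form of B.~H.~Neumann's covering argument.

\begin{lem}[\cite{bgk}]\label{spread}
Let $\Gamma$ be finitely generated and let $F\subset\Gamma\setminus R$ be finite and nonempty. There is $c>0$ such that, for all large $n$, there is $T_n\subset B_n$ with $|T_n|\ge e^{cn}$ on which $t\mapsto tgt^{-1}$ is injective for every $g\in F$.
\end{lem}

\begin{proof}
If $g\notin R$, then finitely many conjugates $h_1,\dots,h_l$ of $g$ generate a nonamenable group $H$. The group $H/Z(H)$ grows exponentially, and the tuple $(xh_ix^{-1})_i$ determines the class of $x\in H$ in it. Hence $|\{tgt^{-1}:t\in B_n\}|$ grows exponentially. So if $C_1,\dots,C_m$ are the centralizers of the elements of $F$, there is $c_0>0$ such that $B_n$ meets at least $e^{c_0n}$ left cosets of each $C_i$ for all large $n$.

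Let $M_k(n)$ be the least number of left cosets of $C_1,\dots,C_k$ needed to cover $B_n$. Let $k\geq2$, and suppose that $B_{3n}$ is covered by $M<e^{c_0n}$ such cosets. Choose $x\in B_n$ such that $xC_k$ is not among them. Then $x(C_k\cap B_{2n})$ is covered by at most $M$ cosets of $C_1,\dots,C_{k-1}$, and hence so is $C_k\cap B_{2n}$. For $y\in B_n$ we have $yC_k\cap B_n\subset y(C_k\cap B_{2n})$. Therefore $M_{k-1}(n)\le M+M^2$. This proves
\[
M_k(3n)\ge\min\big\{e^{c_0n},\,(M_{k-1}(n)/2)^{1/2}\big\},
\]
and by induction $M_m(n)$ grows exponentially. If $T_n\subset B_n$ is maximal with the required injectivity, then the cosets $tC_i$ with $t\in T_n$ cover $B_n$. Thus $m|T_n|\ge M_m(n)$.
\end{proof}

\begin{thm}\label{ideals}
Let $\Gamma$ be a group whose finitely generated subgroups have \textup{SRD}. For every $x\in A$, the element $E(x)$ is a norm limit of averages of $x$. The maps
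\[
I\mapsto I\cap A_R\qquad\text{and}\qquad J\mapsto\overline{JA}
\]
are mutually inverse bijections between the ideals of $A$ and the $\Gamma$-invariant ideals of $A_R$. Here $\overline{JA}$ denotes the closed linear span.
\end{thm}

\begin{proof}
For the first assertion we may assume that $x$ has finite support $F\not\subset R$. For each $g\in F\setminus R$, choose finitely many conjugates of $g$ that generate a nonamenable group. Let $\Gamma_0$ be generated by $F$ and the conjugating elements. Then $F\setminus R$ is disjoint from $\Rad(\Gamma_0)$. Take balls and $\rho$ in $\Gamma_0$, choose $k$ with $F\subset B_k$, and apply Lemma~\ref{spread} to $F\setminus R$.

Fix $\varepsilon>0$. For $t\in T_n$ and $h\in F\cap R$, the element $u_tu_hu_t^*$ is a unimodular multiple of some $u_{h'}$ with $h'\in R\cap B_{2n+k}$. By \eqref{amen}, we can split $T_n$ into at most $(C_\varepsilon\rho(2n+k)^2)^{|F|}$ classes, on each of which all these elements vary by less than $\varepsilon$. By SRD, for large $n$ some class $T$ has at least $e^{cn/2}$ elements. Fix $t_0\in T$ and let $\nu$ be the uniform measure on $t_0^{-1}T$. Then $\|\nu*u_h-u_h\|\le\varepsilon$ for $h\in F\cap R$, while for $g\in F\setminus R$,
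\[
\|\nu*u_g\|=\frac1{|T|}\Big\|\sum_{t\in T}u_tu_gu_t^*\Big\|\le\rho(2n+k)\,e^{-cn/4}.
\]
The right side tends to $0$, which proves the first assertion.

If $J$ is an invariant ideal of $A_R$, then $\overline{JA}$ is an ideal of $A$ and $E(\overline{JA})=J$. Hence $\overline{JA}\cap A_R=J$, and $E$ descends to an expectation $\dot E$ on $\dot A=A/\overline{JA}$. Let $\pi$ be the representation of $\dot A$ on the Hilbert module obtained from the inner product $\dot E(y^*z)$. We claim that $\pi$ is faithful.

Let $x\in A$ be supported in the ball $B_n$ of a finitely generated subgroup. Write $x=\sum_su_sx_s$, where the $s\in B_n$ lie in distinct cosets of $R$ and each $x_s$ is supported in $R\cap B_{2n}$. Then $E(x^*x)=\sum_sx_s^*x_s$. By \eqref{amen}, the $\dot x_s$ lie in a subspace of dimension $d\le\rho(2n)^2$. By Auerbach's lemma, this subspace has a basis of unit vectors $v_1,\dots,v_d$ whose coordinate functionals $\varphi_j$ have norm one. We have $\|\sum_sc_s\dot x_s\|\le\|c\|_2\|\sum_s\dot x_s^*\dot x_s\|^{1/2}$ for all scalars $c_s$, and so
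\[
\sum_s|\varphi_j(\dot x_s)|^2\le\|\dot E(\dot x^*\dot x)\|\le\|\pi(\dot x)\|^2 .
\]
From $\dot x=\sum_j\big(\sum_s\varphi_j(\dot x_s)\dot u_s\big)v_j$ we obtain
\[
\|\dot x\|\le\rho(n)\,\rho(2n)^2\,\|\pi(\dot x)\| .
\]
Apply this to $(x^*x)^l$, take $2l$-th roots and let $l\to\infty$. By SRD we get $\|\dot x\|\le\|\pi(\dot x)\|$, which proves the claim.

Now let $I$ be an ideal of $A$ and put $J=I\cap A_R$, so that $\overline{JA}\subset I$. The first assertion gives $E(I)\subset J$. Thus $\dot E((\dot x\dot y)^*\dot x\dot y)=0$ for all $x\in I$ and $y\in A$. So $\pi$ vanishes on the image of $I$, and $I=\overline{JA}$.
\end{proof}

We turn to the radical itself. Put $Z_0=\{e\}$, let $Z_{\alpha+1}/Z_\alpha$ consist of the elements of $\Gamma/Z_\alpha$ with finite conjugacy class, and take unions at limit ordinals. The union of all the $Z_\alpha$ is the \emph{FC-hypercenter} $\FCH(\Gamma)$. It is contained in $R$, and $\Gamma/\FCH(\Gamma)$ is ICC (we count the trivial group as ICC).

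Call a normal subgroup $N$ of a group $G$ \emph{tame} if there is a series $\{e\}=N_0\le\dots\le N_m=N$ of normal subgroups of $G$ with finitely generated factors, on each of which $G$ acts through a finite group. The factors are then virtually abelian, so $N$ is polycyclic-by-finite. The chain argument in part (b) below goes back to Milnor \cite{mil}. Part (b) sharpens the description in \cite{agkp} of the radical of an RD group as the set of elements whose conjugacy classes grow polynomially.

\begin{lem}\label{radical}
Let $\Gamma$ be finitely generated.
\begin{enumerate}
\item[(a)] The normal closure of every finite subset of $\FCH(\Gamma)$ is tame.
\item[(b)] If $|R\cap B_n|$ is polynomially bounded, then $R=\FCH(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use transfinite induction, in which only successor steps need an argument. Let $N$ be the normal closure of a finite set $F\subset Z_{\alpha+1}$, and put $M=N\cap Z_\alpha$. The group $N/M$ is finitely generated and $\Gamma$ acts on it through a finite group. In particular it is finitely presented. Choose a finite set $X$ with $F\subset X\subset N$ that generates $N/M$. For each generator $s$ of $\Gamma$ and each $x\in X$, choose $w_{s,x}\in\langle X\rangle$ with $sxs^{-1}w_{s,x}^{-1}\in M$. Let $M_0\subset M$ be the normal closure in $\Gamma$ of these elements and of a finite set of defining relators of $N/M$, evaluated on $X$. Then $\langle X\rangle M_0$ is normal and contains $F$, so it equals $N$. The relators now force $M_0=M$. By induction $M$ is tame, and hence so is $N$.

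(b) The hypothesis passes to $\Gamma/\FCH(\Gamma)$. So we assume that $\Gamma$ is ICC and that $e\ne g\in R$, and seek a contradiction. Put $H_j=\langle tgt^{-1}:t\in B_j\rangle$. If this chain were strictly increasing, we could choose $h_j\in H_j\setminus H_{j-1}$ of length at most $2j+|g|$. The $2^j$ products $h_1^{\epsilon_1}\cdots h_j^{\epsilon_j}$ with $\epsilon_i\in\{0,1\}$ would be distinct elements of $R$ of length $O(j^2)$, which is impossible. So $H_j=H_{j+1}$ for some $j$, and this group $H$ is normal in $\Gamma$.

The group $H$ is finitely generated and has polynomial growth, so it is virtually nilpotent by Gromov's theorem \cite{gro}. It is infinite because $\Gamma$ is ICC. The center of a torsion-free nilpotent characteristic subgroup of finite index in $H$ is a nontrivial free abelian normal subgroup of $\Gamma$. Choose a normal subgroup $Z\cong\Z^d$ of $\Gamma$ inside $R$ with $d\ge1$ minimal. Then $\Gamma$ acts irreducibly on $Z\otimes\mathbb Q$.

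Suppose that some $\gamma\in\Gamma$ has an eigenvalue $\zeta$ on $Z\otimes\C$ with $|\zeta|>1$. Passing to a power, assume $|\zeta|\ge2$. Choose a homomorphism $\ell\colon Z\to\C$ with $\ell(\gamma\,\cdot\,\gamma^{-1})=\zeta\ell$, and $z\in Z$ with $\ell(z)\neq0$. Then $\ell$ separates the $2^j$ products $\prod_{i<j}(\gamma^iz\gamma^{-i})^{\epsilon_i}$. These have length $O(j^2)$, which is again impossible.

So the trace of every $\gamma\in\Gamma$ on $Z$ is an integer in $[-d,d]$. By irreducibility, the image of $\Gamma$ in $GL_d(\Z)$ spans a simple $\mathbb Q$-algebra, on which the form $\operatorname{tr}(xy)$ is nondegenerate. Choose a basis $(\gamma_i)$ of this algebra in the image of $\Gamma$. Each $\gamma$ in the image is determined by the integers $\operatorname{tr}(\gamma\gamma_i)$, so the image is finite. The elements of $Z$ therefore have finite conjugacy classes, a contradiction.
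\end{proof}

The next lemma is a relative form of the results on virtually nilpotent groups quoted above, and is proved by Mackey's method.

\begin{lem}\label{ergodic}
Let $G$ be a group of unitaries in a unital C$^*$-algebra. Let $N$ be a normal subgroup containing the scalars $\T$, such that $N/\T$ is tame in $G/\T$. Then $G$ acts on $C^*(N)$ by conjugation through an amenable group. If this action fixes only the scalars, then $C^*(N)$ has a unique $G$-invariant state and no nontrivial $G$-invariant ideals.
\end{lem}

\begin{proof}
Let $\T=N_0\le\dots\le N_m=N$ be the preimage of a series witnessing tameness. A subgroup of finite index in $G$ acts trivially on $\T$ and on all the factors. By Kaloujnine's theorem, it acts on $N$ through a nilpotent group. This proves the first assertion. It follows that every nonzero quotient of $C^*(N)$ by an invariant ideal has an invariant state. So it suffices to show that $C^*(N)$ has only one invariant state, and that this state is faithful.

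We use induction on the Hirsch length of $N/\T$. Let $\varphi$ be an invariant state; it is a trace, since $N\subset G$. Let $\Delta\supset\T$ be the normal subgroup of those elements of $N$ whose $G$-conjugacy class is finite. Since $\Delta/\T$ is finitely generated, $G$ acts on $\Delta$ through a finite group.

Suppose first that $\Delta/\T$ is infinite. The center $Z$ of $\Delta$ is normal in $G$ and has finite index in $\Delta$. A finite group acts on the commutative algebra $C^*(Z)$ fixing only the scalars. So this algebra is finite-dimensional, and $G$ permutes its minimal projections transitively. Let $p$ be one of them, let $G_p$ be its stabilizer, and put $N_p=N\cap G_p$. We have $pgp=0$ for $g\notin G_p$, so $pC^*(N)p=C^*(pN_p)$. If $x$ in this corner is fixed by $G_p$, then $\sum_{g\in G/G_p}gxg^*$ is a scalar, so $x\in\C p$. The group $pN_p/\T p$ is tame in $pG_p/\T p$. It is a quotient of $N_p/Z$, so its Hirsch length is smaller than that of $N/\T$. By induction the corner has a unique $G_p$-invariant state $\varphi_p$, which is faithful. Therefore
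\[
\varphi(x)=\sum_{g\in G/G_p}\varphi(pg^*xgp)=\frac1{[G:G_p]}\sum_{g\in G/G_p}\varphi_p(pg^*xgp).
\]
Thus $\varphi$ is unique, and it is faithful because $\sum_{g\in G/G_p} gpg^*=1$.

Suppose now that $\Delta/\T$ is finite. Put $\Delta_0=\Delta$, and let $\Delta_{k+1}$ consist of the elements of $N$ whose $G$-conjugacy class is finite modulo $\Delta_k$. Then $N_k\subset\Delta_k$, so $\Delta_m=N$. We show by induction on $k$ that $\varphi$ vanishes on $\Delta_k\setminus\Delta$.

If $g\in\Delta_1\setminus\Delta$, its class is infinite but meets only finitely many cosets of $\T$. So two distinct conjugates of $g$ are proportional, and $\varphi(g)=0$. If $g\in\Delta_{k+1}\setminus\Delta_k$ with $k\ge1$, its class is finite modulo $\Delta_k$ and infinite modulo $\Delta$. So it contains elements $g_1,g_2,\dots$ with $g_i^{-1}g_j\in\Delta_k\setminus\Delta$ for $i\ne j$. These are orthonormal in $L^2(\varphi)$, and $\varphi(g_i)=\varphi(g)$ for all $i$. Bessel's inequality gives $\varphi(g)=0$.

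On $C^*(\Delta)$, the state $\varphi$ is the average over a finite group of automorphisms, so it is determined and faithful there. This proves uniqueness. For faithfulness, let $\pi$ be a faithful representation of $C^*(N)$, regarded as a representation of the discrete group $N$. Since $\varphi$ vanishes off $\Delta$, its GNS representation is induced from that of $\varphi|_\Delta$, which is weakly equivalent to $\pi|_\Delta$. So it is weakly equivalent to $\operatorname{Ind}_\Delta^N(\pi|_\Delta)=\pi\otimes\lambda_{N/\Delta}$. This weakly contains $\pi$, because $N/\Delta$ is amenable. Hence the GNS representation of the trace $\varphi$ is faithful, and so is $\varphi$.
\end{proof}

\begin{thm}\label{t1}
For a finitely generated group $\Gamma$ with \textup{SRD}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Rad(\Gamma)=\FCH(\Gamma)$.
\item[(b)] For every $\sigma$, every nonzero quotient $D$ of $C^*_r(\Gamma,\sigma)$ with trivial center is simple and has a unique trace $\tau$. Moreover, $\tau(x)1$ is a norm limit of averages of $x$ for each $x\in D$.
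\item[(c)] Every primitive ideal of $C^*_r(\Gamma)$ is maximal.
\end{enumerate}
These conditions hold if $\Gamma$ has \textup{RD}.
\end{thm}

\begin{proof}
Assume (a), and let $D=A/I$ have trivial center. For a tame normal subgroup $N$ of $\Gamma$, put $D_N=C^*(\dot u_g:g\in N)$. Elements of $D_N$ fixed by $\Gamma$ are central in $D$. So Lemma~\ref{ergodic} applies to the groups $\T\dot u_N\subset\T\dot u_\Gamma$. By Lemma~\ref{radical}(a), the $D_N$ form a directed family with dense union in $\dot A_R$. Hence $\dot A_R$ has a unique invariant state $\varphi$ and no nontrivial invariant ideals. Thus $I\cap A_R$ is a maximal invariant ideal, and $D$ is simple by Theorem~\ref{ideals}.

By the same theorem, $E$ descends to $D$. The state $\tau=\varphi\circ\dot E$ is $\Gamma$-invariant, so it is a trace. The group $\Gamma$ acts on $D_N$ through an amenable group, with a unique invariant state. By the usual argument for uniquely ergodic actions, F{\o}lner averages of any $x\in D_N$ converge in norm to $\varphi(x)1$. Together with the first assertion of Theorem~\ref{ideals}, this shows that $\tau(x)1$ is a limit of averages of $x$ for every $x\in D$. In particular $\tau$ is the only trace, and (b) holds.

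Primitive quotients have trivial center, so (b) implies (c). Assume (c), and put $Q=\Gamma/\FCH(\Gamma)$. The algebra $C^*_r(Q)$ is a quotient of $C^*_r(\Gamma)$, because $\FCH(\Gamma)$ is amenable. It is separable, and it is prime since $Q$ is ICC. So it is primitive, and hence simple. This forces $\Rad(Q)=\{e\}$, which is (a). The last statement follows from \eqref{amen} and Lemma~\ref{radical}(b).
\end{proof}

It remains to prove selflessness of the simple quotients. We use the Gaussian moment method as in \cite{acw}, and obtain Cuntz comparison from row and column bounds in the manner of Haagerup and Thorbj{\o}rnsen \cite{ht}.

Let $\Gamma$ be finitely generated and nonamenable, with RD. The group $Q=\Gamma/R$ is nontrivial and has trivial amenable radical. It has RD, since a function on a ball of $Q$ can be lifted to a ball of $\Gamma$ along a section, and $\lambda_{\Gamma/R}$ is weakly contained in $\lambda_\Gamma$. Let $\omega_0$ be the lazy simple random walk measure for a finite symmetric generating set of $Q$. We need the following estimate from \cite[Theorem 1.4]{acw}: there is $c>0$ such that, if $w_1,w_2$ are independent with law $\omega_0^{*r}$, then
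\begin{equation}\label{collision}
\mathbb P\big(w_1hw_1^{-1}=w_2hw_2^{-1}\big)\le\exp\Big(-\frac{cr}{\log^2(2+|h|+2r)}\Big)\qquad(r\ge1,\ e\ne h\in Q).
\end{equation}

Lift $\omega_0$ to a symmetric finitely supported probability measure $\omega$ on $\Gamma$. Given a finitely supported probability measure $\nu$ on $\Gamma$, put $\mu_r=\check\nu*\omega^{*r}*\nu$, where $\check\nu(t)=\nu(t^{-1})$. Let $(a_j)$ list the self-adjoint elements $\mu_r(t)^{1/2}\operatorname{Re}u_t$ and $\mu_r(t)^{1/2}\operatorname{Im}u_t$, for $t$ in the support of $\mu_r$. Since $\mu_r$ is symmetric,
\begin{equation}\label{cov}
\sum_ja_j\otimes a_j=\sum_t\mu_r(t)\,u_t\otimes u_t^* .
\end{equation}
Take independent standard real Gaussian variables $\xi_j$, and the left creation operators $\ell_j$ on a full Fock space. Put
\[
X_r=\sum_j\xi_ja_j,\qquad L_r=\sum_ja_j\otimes\ell_j,\qquad S_r=L_r+L_r^* .
\]
Identifying $A$ with $A\otimes1$, we have $L_r^*xL_r=\mu_r*x$ for $x\in A$. In particular $\|S_r\|\le2$.

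\begin{lem}\label{gauss}
Let $C_0,K>0$. For each $r$, let $P_r(Z)$ be a self-adjoint linear combination of monomials $u_{g_0}Zu_{g_1}\cdots Zu_{g_m}$ in a self-adjoint variable $Z$, with $m\le C_0$ and $|g_i|\le C_0r$. Suppose that the absolute values of its coefficients sum to at most $C_0$, and that $\|P_r(S_r)\|\le K$. Then $\mathbb P(\|P_r(X_r)\|>K+\delta)\to0$ as $r\to\infty$, for every $\delta>0$.
\end{lem}

\begin{proof}
Put $p=\lceil\sqrt r\,\rceil$. Below, $C$ and $c$ denote positive constants independent of $r$. Expand $P_r(X_r)^{2p}$ into monomials. They have degree at most $Cp$, and their coefficients have total mass at most $C^p$. Apply Wick's formula to $\mathbb E\tau_0$ of each monomial. The noncrossing pairings add up to the moment of $P_r(S_r)^{2p}$ in the product of $\tau_0$ with the vacuum state. This is at most $K^{2p}$.

By \eqref{cov}, the term of a pairing is computed by giving each pair an independent $t$ of law $\mu_r$, and placing $u_t$ and $u_t^*$ at its two positions. So its modulus is at most the probability that the resulting word is trivial in $Q$.

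Suppose that two pairs cross. Condition on everything except the middle factors of their two variables, whose images $w,w'$ in $Q$ have law $\omega_0^{*r}$. The event takes the form
\[
w\,(Uw'V)\,w^{-1}=W\,w'\,W'
\]
for fixed $U,V,W,W'\in Q$ of length at most $Cpr$. The probability that $h=Uw'V$ is trivial is at most $\|\lambda_Q(\omega_0)\|^r\le e^{-cr}$. For fixed $w'$ with $h\ne e$, the probability of the event is at most the square root of the left side of \eqref{collision}. So a crossing pairing contributes at most $e^{-cr/\log^2r}$ for large $r$.

There are at most $(Cp)^{Cp}$ pairings, and $p\log p=o(r/\log^2r)$. Hence, for large $r$,
\[
\mathbb E\,\tau_0\big(P_r(X_r)^{2p}\big)\le K^{2p}+(Cp)^{Cp}e^{-cr/\log^2r}\le2K^{2p}.
\]
We also have $\|P_r(X_r)\|^{2p}\le\rho(Cpr)^2\,\tau_0(P_r(X_r)^{2p})$. By Markov's inequality, the probability in the statement is at most $2\rho(Cpr)^2\big(K/(K+\delta)\big)^{2p}$. This tends to $0$ by RD.
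\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a finitely generated group with \textup{RD}, and let $D$ be a nonzero quotient of $C^*_r(\Gamma,\sigma)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $D$ has trivial center.
\item[(ii)] $D$ is simple.
\item[(iii)] $D$ has a unique trace.
\item[(iv)] $D$ is a matrix algebra, or is selfless with respect to a trace.
\end{enumerate}
In particular, $\Gamma$ is C$^*$-simple if and only if it is ICC, and $C^*_r(\Gamma)$ is selfless whenever $\Gamma$ is nontrivial and ICC.
\end{thm}

\begin{proof}
By Theorem~\ref{t1}, (i) implies (ii) and (iii), and clearly (ii) implies (i). If the center of $D$ is nontrivial, then $D$ has two distinct maximal ideals. The corresponding simple quotients carry traces by Theorem~\ref{t1}, so (iii) fails. Thus (i)--(iii) are equivalent. Also (iv) implies (ii), by \cite[Theorem 3.1]{rob1}.

Now assume that $D=A/I$ is simple and infinite-dimensional, with trace $\tau$. By \cite[Theorem 1.1]{rob2}, an infinite-dimensional simple unital C$^*$-algebra with a unique trace is selfless if it has strict comparison with respect to that trace. So we must show that $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for all $a,b\in M_k(D)_+$. Here $d_\tau(a)=\lim_n\tau(a^{1/n})$ and $\precsim$ is Cuntz subequivalence.

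If $\Gamma$ is amenable, it is virtually nilpotent by \eqref{amen} and \cite{gro}. Then $D$ is a quotient of the C$^*$-algebra of a finitely generated virtually nilpotent group, namely the group generated by the $u_s$ for the generators $s$ of $\Gamma$. So $D$ has finite decomposition rank \cite{egm}. It is therefore $\mathcal Z$-stable \cite{win}, and has strict comparison with respect to $\tau$ \cite{ror}.

Let $\Gamma$ be nonamenable. Since $M_k(A)$ is a reduced twisted C$^*$-algebra of $\Gamma\times(\Z/k\Z)^2$, we may take $k=1$. Fix $\varepsilon>0$ and put $a_0=(a-\varepsilon)_+$. By functional calculus, choose positive contractions $f\in\overline{aDa}$ and $g\in\overline{bDb}$ with $fa_0=a_0$ and $\tau(f^2)<\tau(g^2)$. Choose $\alpha,\beta,\theta\in(0,1)$ with
\[
\tau(f^2)<\alpha^2<\theta\beta^2\qquad\text{and}\qquad\beta^2<\tau(g^2).
\]
Theorem~\ref{t1}(b), applied to $f^2+ig^2$, gives $\nu$ such that $\|\nu*f^2\|<\alpha^2$ and the spectrum of $\nu*g^2$ lies in $(\beta^2,1]$.

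Lift $f$ and $g$ to positive contractions $\tilde f,\tilde g\in A$. For a quasicentral approximate unit $(e_i)$ of $I$, we have $\|\nu*((1-e_i)\tilde f^2(1-e_i))\|\to\|\nu*f^2\|$. Let $\delta>0$. Approximating $(1-e_i)\tilde f$ and $\tilde g$, we find finitely supported contractions $x,y\in A$ with
\[
\|\dot x-f\|<\delta,\qquad\|\dot y-g\|<\delta,\qquad\|\nu*(xx^*)\|\le\alpha^2,\qquad\nu*(\dot y^*\dot y)\ge\beta^2 .
\]
The last two inequalities persist under further averaging, so they hold with $\mu_r$ in place of $\nu$. Note that the first of the two holds in $A$, and not only in $D$.

Write $yS_rx=Y_++Y_-$, where $Y_+=yL_rx$ and $Y_-=yL_r^*x$. Then
\[
Y_+^*Y_+=z_r:=x^*\big(\mu_r*(y^*y)\big)x,\qquad\|Y_-\|^2=\big\|y\big(\mu_r*(xx^*)\big)y^*\big\|\le\alpha^2 .
\]
For any operators $Y$ and $Y'$ we have $(Y-Y')^*(Y-Y')\le(1-\theta)^{-1}Y^*Y+\theta^{-1}Y'^*Y'$. Taking $Y=yS_rx$ and $Y'=Y_-$, we see that the polynomial
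\[
H_r(Z)=x^*Zy^*yZx-(1-\theta)\big(z_r-\alpha^2/\theta\big)
\]
satisfies $0\le H_r(S_r)\le5$. Apply Lemma~\ref{gauss} to $H_r(Z)-3$ and to $Z$. For large $r$, it gives a realization $X\in A$ of $X_r$ with $H_r(X)\ge-\delta$ and $\|X\|\le3$.

Pass to $D$, where $\dot z_r\ge\beta^2\dot x^*\dot x$, and replace $\dot x,\dot y$ by $f,g$. This gives
\[
f\dot Xg^2\dot Xf\ge(1-\theta)\big(\beta^2f^2-\alpha^2/\theta\big)-40\delta .
\]
Multiplying on both sides by $a_0^{1/2}$, we obtain
\[
a_0^{1/2}\dot Xg^2\dot Xa_0^{1/2}\ge\big((1-\theta)(\beta^2-\alpha^2/\theta)-40\delta\big)\,a_0 .
\]
The coefficient is positive if $\delta$ was chosen small enough. Hence $a_0\precsim g^2\precsim b$. As $\varepsilon$ was arbitrary, $a\precsim b$, and (iv) follows.

Finally, $C^*_r(\Gamma)$ has trivial center exactly when $\Gamma$ is ICC, and a nontrivial ICC group is infinite.
\end{proof}

The ICC criterion needs only the consequence \eqref{amen} of rapid decay, which is a purely group-theoretic condition.

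\begin{cor*}
Let $\Gamma$ be finitely generated, and suppose that $|H\cap B_n|$ is polynomially bounded for each amenable subgroup $H$. Then $\Gamma$ is C$^*$-simple if and only if it is ICC.
\end{cor*}

\begin{proof}
Only sufficiency needs proof. If $\Gamma$ is ICC, then $R=\{e\}$ by Lemma~\ref{radical}(b). Suppose that $\Gamma$ is not C$^*$-simple. By Kennedy's theorem \cite{ken}, there are an amenable subgroup $H$ and a finite set $F\subset B_k\setminus\{e\}$ such that $tFt^{-1}$ meets $H$ for every $t\in\Gamma$. Lemma~\ref{spread} then gives $|H\cap B_{2n+k}|\ge e^{cn}/|F|$ for all large $n$, a contradiction.
\end{proof}

\begin{rmk*}
Theorem~\ref{ideals} fails without a decay hypothesis, by Le Boudec's examples \cite{leb}. In Theorem~\ref{main}, \textup{RD} cannot be replaced by \textup{SRD}, since the first Grigorchuk group is ICC and has intermediate growth. Nor can finite generation be dropped, as the finitary symmetric group shows.

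We do not determine the exact decay rate at which the ICC criterion fails, but this is tied to Grigorchuk's gap conjecture \cite{gri}. For $0<\alpha\le1/2$, the following statements are equivalent.
\begin{enumerate}
\item Every finitely generated ICC group with $\log\rho(n)=o(n^\alpha)$ is C$^*$-simple.
\item Every finitely generated group with $\log|B_n|=o(n^\alpha)$ is virtually nilpotent.
\end{enumerate}
Indeed, apart from Gromov's theorem, the proof of Lemma~\ref{radical}\textup{(b)} uses only that $\log|R\cap B_n|=o(\sqrt n)$. So \textup{(2)}, \eqref{amen} and Theorem~\ref{ideals} give \textup{(1)}. Conversely, assume \textup{(1)} and let $\log|B_n|=o(n^\alpha)$. Since $\rho(n)\le|B_n|^{1/2}$ in every group, the amenable ICC group $\Gamma/\FCH(\Gamma)$ is C$^*$-simple, and hence trivial. Then $\Gamma$ is tame in itself by Lemma~\ref{radical}\textup{(a)}, and so is virtually nilpotent.
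\end{rmk*}

\end{document}
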